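\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[center]{titlesec}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\setlength{\baselineskip}{13pt}

\title{On the generic vanishing of anti-invariant cohomology\\ of almost complex 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
Q. Tan, H. Wang, Y. Zhang and P. Zhu showed that, on a closed 4-manifold, the almost complex structures $J$ with trivial $J$-anti-invariant cohomology form an open dense set. We give a short proof whose only analytic tool is the Hodge theorem for one fixed metric. Denseness is obtained by testing harmonic forms at finitely many points, and openness by one application of Stokes' theorem.\\

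\noindent{\bf Keywords} Almost complex 4-manifold $\cdot$ $J$-anti-invariant cohomology $\cdot$ Self-dual harmonic form

\section{Introduction}

An almost complex structure $J$ on a manifold $M$ splits each real 2-form into an invariant and an anti-invariant part. T.-J. Li and W. Zhang \cite{LiZh} considered the subspaces $H_J^+$ and $H_J^-$ of $H^2(M;\mathbb R)$ coming from closed forms of these two types. We write $h_J^\pm=\dim H_J^\pm$.

When $M$ is a closed 4-manifold, T. Draghici, T.-J. Li and W. Zhang \cite{DLZ1} showed that $H^2(M;\mathbb R)=H_J^+\oplus H_J^-$. They conjectured that the second summand is zero for generic $J$ \cite[Conjecture 2.4]{DLZ2}, and proved this when $b^+=1$ \cite[Theorem 3.1]{DLZ2}. The general case is due to Q. Tan, H. Wang, Y. Zhang and P. Zhu. To state it, let $\mathcal J$ be the set of smooth almost complex structures on $M$.

\begin{theo}[{\cite[Theorem 1.1]{TWZZ}}]\label{thm1}
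For every closed 4-manifold $M$ with $\mathcal J\neq\emptyset$, the set $\{J\in\mathcal J\mid h_J^-=0\}$ is open and dense in $\mathcal J$ for the $C^\infty$-topology.
\end{theo}

In \cite{TWZZ}, denseness is derived from Lejmi's elliptic operator \cite{Le}, B\"ar's theorem on nodal sets \cite{Ba}, a uniform lower bound for the volumes of certain supports, and the bound of \cite[Proposition 3.7]{DLZ2} on the anti-invariant classes common to two structures. Openness is derived from the Green operators of a sequence of metrics and Sobolev compactness, and the case $b^+=1$ is quoted from \cite{DLZ2}. The same scheme was later applied to structures compatible with a symplectic form \cite{TWZ}.

The proof given here uses none of these ingredients and treats all values of $b^+$ together. The difficulty in the denseness statement is that a perturbation which destroys one closed anti-invariant form may create another. We avoid it by counting the self-dual harmonic forms that are anti-invariant \emph{at finitely many given points}. A perturbation that is trivial at those points cannot create such a form, while one further point is enough to destroy one. For openness, we show that if $h_J^-=0$, then the $L^2$-norm of every closed 2-form is controlled by that of its $J$-invariant part. This inequality involves no derivatives, so it survives $C^0$-small changes of $J$.

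Several ideas are borrowed. The description \eqref{Z} of closed anti-invariant forms is from \cite{DLZ1,DLZ2}. Tilting the fundamental form towards a harmonic form is the perturbation used in \cite{DLZ2,TWZZ}, and it goes back to J. Lee \cite{Lee}. Cutting down a finite-dimensional space of sections one point at a time is a classical device, familiar from the construction of non-special divisors on curves. Lemma \ref{lem} is a variant of the standard fact that the self-dual and anti-self-dual parts of an exact 2-form have equal $L^2$-norms; see \cite{DK}, and see \cite{DS} for its use with non-smooth conformal structures.

In \S 2 we fix notation and prove the one lemma that is needed. Theorem \ref{thm1} is proved in \S 3.

\section{Definitions and Preliminaries}

Throughout, $M$ is a closed 4-manifold and all forms are real and smooth. For $J\in\mathcal J$, the formula
\[
\alpha_J^\pm=\tfrac12\big(\alpha\pm\alpha(J\cdot,J\cdot)\big)
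\]
defines complementary projections $P_J^\pm:\alpha\mapsto\alpha_J^\pm$ of the bundle $\Lambda^2$ onto subbundles $\Lambda_J^\pm$.

\begin{defi}[\cite{LiZh}]{\rm
$\mathcal Z_J^\pm$ is the space of closed sections of $\Lambda_J^\pm$, and $H_J^\pm$ is its image in $H^2(M;\mathbb R)$.}
\end{defi}

Given $J$, choose a $J$-invariant Riemannian metric $g$, put $F=g(J\cdot,\cdot)$, and orient $M$ by $F\wedge F$. The projections $P_J^\pm$ are then orthogonal. Let $*$ be the Hodge star and $\Lambda_g^+\subset\Lambda^2$ the bundle of self-dual forms. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the pointwise inner product and norm, and $(\alpha,\beta)=\int_M\alpha\wedge*\beta$ and $\|\cdot\|$ for their $L^2$ versions.

We recall some linear algebra (cf. \cite{AHS,DLZ2}). In an orthonormal frame with $e_2=Je_1$ and $e_4=Je_3$, the forms
\[
F=e^1\wedge e^2+e^3\wedge e^4,\qquad e^1\wedge e^3-e^2\wedge e^4,\qquad e^1\wedge e^4+e^2\wedge e^3
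\]
are an orthogonal basis of $\Lambda_g^+$, and the last two span $\Lambda_J^-$. Hence
\begin{equation}\label{split}
\Lambda_J^-=\{\alpha\in\Lambda_g^+\mid\langle\alpha,F\rangle=0\}.
\end{equation}
The skew-adjoint endomorphisms corresponding to these three forms anticommute and have square $-\mathrm{Id}$. So every self-dual form of pointwise norm $\sqrt2$ equals $F_I:=g(I\cdot,\cdot)$ for a unique $g$-orthogonal almost complex structure $I$, and $I$ induces the given orientation because $F_I\wedge F_I>0$. Let $\mathcal J_g$ be the set of structures obtained in this way. It contains $J$, and \eqref{split} applies to each pair $(I,F_I)$ with $I\in\mathcal J_g$.

Let $\mathcal H_g$ be the space of harmonic 2-forms and $\mathcal H_g^+$ the subspace of self-dual ones. We use the Hodge theorem \cite[Chapter 6]{Wa} in the following form: {\it $\mathcal H_g$ is finite-dimensional and $L^2$-orthogonal to the exact forms, and every closed 2-form can be written as $\alpha=\alpha_{\rm h}+d\theta$ with $\alpha_{\rm h}\in\mathcal H_g$.}

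A self-dual form is harmonic exactly when it is closed. Thus \eqref{split} gives
\begin{equation}\label{Z}
\mathcal Z_I^-=\{\alpha\in\mathcal H_g^+\mid\langle\alpha,F_I\rangle\equiv0\}\qquad\text{for all } I\in\mathcal J_g.
\end{equation}
In particular, no nonzero element of $\mathcal Z_J^-$ is exact. As $J$ was arbitrary, $h_J^-=\dim\mathcal Z_J^-$ for every $J\in\mathcal J$.

\begin{lem}\label{lem}
Every closed 2-form $\alpha=\alpha_{\rm h}+d\theta$ satisfies $\|d\theta\|\le2\|\alpha_J^+\|$.
\end{lem}

\begin{proof}
We have $(d\theta,\alpha_{\rm h})=0$, and $(d\theta,*\alpha)=\int_M d\theta\wedge\alpha=0$ by Stokes' theorem. Since $\alpha_J^-$ is self-dual, it follows that
\[
\|d\theta\|^2=(d\theta,\alpha-*\alpha)=(d\theta,\alpha_J^+-*\alpha_J^+)\le2\|d\theta\|\,\|\alpha_J^+\|.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}

The $C^\infty$-topology on $\mathcal J$ is that of uniform convergence of all derivatives. Fix $J\in\mathcal J$ and choose $g$ as in \S 2.

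\medskip
\noindent{\bf Denseness.}
Let $\mathcal U$ be an open neighbourhood of $J$ in $\mathcal J$. For $I\in\mathcal U\cap\mathcal J_g$ and a finite set $S\subset M$, put
\[
K(I,S)=\{\alpha\in\mathcal H_g^+\mid\langle\alpha,F_I\rangle=0\text{ at every point of }S\}.
\]
This space is finite-dimensional, and it contains $\mathcal Z_I^-$ by \eqref{Z}. Choose the pair $(I,S)$ so that $\dim K(I,S)$ is as small as possible. We claim that $K(I,S)=0$, which gives $h_I^-=0$.

Suppose that $0\ne\alpha\in K(I,S)$. The set where $\alpha$ is nonzero is open and nonempty, so it contains a point $p\notin S$. Take $f\in C^\infty(M)$ with $f|_S=0$ and $f(p)=1$. For small $t$, the self-dual form $F_I+tf\alpha$ has no zeros, and
\[
F_{I_t}=\sqrt2\,\frac{F_I+tf\alpha}{|F_I+tf\alpha|}
\]
defines a smooth path $I_t$ in $\mathcal U\cap\mathcal J_g$ with $I_0=I$. Since $F_{I_t}=F_I$ on $S$,
\[
K(I_t,S\cup\{p\})\subset K(I,S).
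\]
At $p$, the number $\langle\alpha,F_{I_t}\rangle$ is a positive multiple of $\langle\alpha,F_I\rangle+t|\alpha|^2$, so it vanishes for at most one value of $t$. For every other small $t$ we have $\alpha\notin K(I_t,S\cup\{p\})$, and the inclusion is strict. This contradicts the choice of $(I,S)$ and proves the claim.

\medskip
\noindent{\bf Openness.}
Suppose that $h_J^-=0$. Then $P_J^+$ is injective on the finite-dimensional space $\mathcal H_g$, so there is $C>0$ with $\|\beta\|\le C\|\beta_J^+\|$ for all $\beta\in\mathcal H_g$. Let $\alpha=\alpha_{\rm h}+d\theta$ be any closed 2-form. Taking $\beta=\alpha-d\theta$ and using Lemma \ref{lem}, we get
\begin{equation}\label{est}
\|\alpha\|\le C\big(\|\alpha_J^+\|+\|d\theta\|\big)+\|d\theta\|\le(3C+2)\|\alpha_J^+\|.
\end{equation}
The projection $P_I^+$ is a polynomial expression in $I$. Hence, for all $I\in\mathcal J$ sufficiently $C^0$-close to $J$, the pointwise operator norm of $P_J^+-P_I^+$ is everywhere at most $1/(6C+4)$. For such $I$ and $\alpha\in\mathcal Z_I^-$, we have $\alpha_J^+=(P_J^+-P_I^+)\alpha$, and \eqref{est} yields $\|\alpha\|\le\frac12\|\alpha\|$. Thus $\alpha=0$, and $h_I^-=0$. Since a $C^0$-neighbourhood of $J$ is also a $C^\infty$-neighbourhood, Theorem \ref{thm1} is proved. \qed

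\begin{rem}{\rm
The argument shows more generally that $h_J^-$ is upper semi-continuous on $\mathcal J$ for the $C^0$-topology. Indeed, for any $J$, the map $P_J^+$ is injective on the orthogonal complement of $\mathcal Z_J^-$ in $\mathcal H_g$. So \eqref{est} holds for all closed forms orthogonal to $\mathcal Z_J^-$. For $I$ sufficiently $C^0$-close to $J$, the orthogonal projection $\mathcal Z_I^-\to\mathcal Z_J^-$ is therefore injective, and $h_I^-\le h_J^-$. Semi-continuity along smooth paths was obtained in \cite[Theorem 2.6]{DLZ2}, following an observation of V. Apostolov, from the theory of families of elliptic operators.}
\end{rem}

\begin{thebibliography}{99}

\bibitem{AHS} M. F. Atiyah, N. J. Hitchin and I. M. Singer, Self-duality in four-dimensional Riemannian geometry, Proc. Roy. Soc. London Ser. A {\bf 362} (1978), 425--461.

\bibitem{Ba} C. B\"ar, On nodal sets for Dirac and Laplace operators, Comm. Math. Phys. {\bf 188} (1997), 709--721.

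\bibitem{DK} S. K. Donaldson and P. B. Kronheimer, {\it The Geometry of Four-Manifolds}, Oxford University Press, 1990.

\bibitem{DS} S. K. Donaldson and D. P. Sullivan, Quasiconformal 4-manifolds, Acta Math. {\bf 163} (1989), 181--252.

\bibitem{DLZ1} T. Draghici, T.-J. Li and W. Zhang, Symplectic forms and cohomology decomposition of almost complex four-manifolds, Int. Math. Res. Not. 2010, no. 1, 1--17.

\bibitem{DLZ2} T. Draghici, T.-J. Li and W. Zhang, On the $J$-anti-invariant cohomology of almost complex 4-manifolds, Q. J. Math. {\bf 64} (2013), 83--111; arXiv:1104.2511.

\bibitem{Lee} J. Lee, Family Gromov--Witten invariants for K\"ahler surfaces, Duke Math. J. {\bf 123} (2004), 209--233.

\bibitem{Le} M. Lejmi, Stability under deformations of extremal almost-K\"ahler metrics in dimension 4, Math. Res. Lett. {\bf 17} (2010), 601--612.

\bibitem{LiZh} T.-J. Li and W. Zhang, Comparing tamed and compatible symplectic cones and cohomological properties of almost complex manifolds, Comm. Anal. Geom. {\bf 17} (2009), 651--684.

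\bibitem{TWZZ} Q. Tan, H. Wang, Y. Zhang and P. Zhu, On cohomology of almost complex 4-manifolds, J. Geom. Anal. {\bf 25} (2015), 1431--1443; arXiv:1112.0768.

\bibitem{TWZ} Q. Tan, H. Wang and J. Zhou, A note on the deformations of almost complex structures on closed four-manifolds, arXiv:1411.4103.

\bibitem{Wa} F. W. Warner, {\it Foundations of Differentiable Manifolds and Lie Groups}, Graduate Texts in Mathematics 94, Springer, 1983.

\end{thebibliography}

\end{document}
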